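\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}

\title{Rings of invariants by induction on strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

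\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, consider the variety of algebraic structures on a $d$-dimensional vector space which have a given type and satisfy given axioms. Meir described its ring of $\GL_d$-invariants by generators and relations, using both parts of Schur--Weyl duality and the reductivity of $\GL_d$. We give a short self-contained proof which assumes none of these. We show that the element $nd+\sum_{i\neq j}(i\,j)$ of the group algebra of $S_n$ is invertible modulo the antisymmetrizer on $d+1$ letters. Dividing by it removes one string from a tensor, and both the generators and the relations follow by induction.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Procesi} and \cite{Razmyslov} Procesi and Razmyslov determined the relations between traces of products of matrices. Meir \cite{Meir} gave a presentation of the ring of invariants in a much wider setting, where the matrices are replaced by arbitrary tensors subject to axioms. For related descriptions of invariants by diagrams see \cite{Markl} and \cite{DM}.

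Meir's proof imports three classical theorems. The first says that permutations span the $\GL(W)$-invariant endomorphisms of $W^{\ot n}$, and is usually proved with the double centralizer theorem. The second says that the linear relations between these permutations come from one antisymmetrizer. It is proved with the irreducible representations of $S_n$, or by a straightening algorithm as in \cite{BR} (see also \cite{Grinberg}). The third is the reductivity of $\GL(W)$, which is needed in order to impose the axioms. The goal of this paper is to replace all three by one induction, based on one elementary lemma about the symmetric group.

We now state the theorem. Throughout, $K$ is algebraically closed of characteristic zero, $W=K^d$ and $\Ga=\GL_d(K)$. We write
$$W^{p,q}=W^{\ot p}\ot (W^*)^{\ot q}=\Hom_K(W^{\ot q},W^{\ot p}),$$
and call the $p$ factors $W$ the \emph{outputs} and the $q$ factors $W^*$ the \emph{inputs}. Fix a type $((p_i,q_i))\in(\N^2)^r$. A structure of this type is a point $x=(x_i)$ of $U_d=\bigoplus_{i=1}^r W^{p_i,q_i}$. Let $Y_d\subseteq U_d$ be any $\Ga$-stable closed subset, for example the set of models of a collection of axioms $\T$, and let $I_{\T,d}\subseteq K[U_d]$ be its ideal.

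For $\sigma\in S_n$ let $L_\sigma\in W^{n,n}$ be the map which moves the $j$-th factor of $W^{\ot n}$ to position $\sigma(j)$. For $\bn=(n_1,\ldots,n_r)\in\N^r$ put $x^{\ot\bn}=x_1^{\ot n_1}\ot\cdots\ot x_r^{\ot n_r}$ and $S_{\bn}=S_{n_1}\times\cdots\times S_{n_r}$. The \emph{basic invariants} are the polynomials
$$p(\sigma,\bn)(x)=\Tr(L_\sigma\, x^{\ot\bn}),\qquad\text{where }\sum_i n_ip_i=\sum_i n_iq_i=n\text{ and }\sigma\in S_n.$$
The permutations $u,v,\alpha_p(\mu),\alpha_q(\mu)$ below record how outputs and inputs move when tensor factors are reordered. They are defined in Subsection \ref{subsec:blocks}.

\begin{theorem}[{\cite[Theorem 1.1]{Meir}}]\label{thm:main}
The basic invariants generate the commutative algebra $K[Y_d]^{\Ga}$, and the following is a complete set of relations between them.
\begin{enumerate}
\item[R0] $p(\Id,\mathbf 0)=1$ and $p(\sigma,\bn)\,p(\tau,\bm)=p(v^{-1}(\sigma\times\tau)u,\bn+\bm)$.
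\item[R1] $p(\sigma,\bn)=p(\alpha_q(\mu)\,\sigma\,\alpha_p(\mu)^{-1},\bn)$ for $\mu\in S_{\bn}$.
\item[R2] $\sum_{\sigma\in S_{d+1}}(-1)^{\sigma}p(\tau_1\sigma\tau_2,\bn)=0$ for $n>d$ and $\tau_1,\tau_2\in S_n$.
\item[R3] The elements of $I_{\T,d}^{\Ga}$, written in terms of basic invariants, are zero.
\end{enumerate}
\end{theorem}

We have stated R1 in the form in which it is proved in \cite[Proposition 3.2]{Meir}. In the introduction of that paper it is misprinted, with the inverse omitted and the two homomorphisms interchanged.

Our proof is organized around the central element
\begin{equation}\label{eq:cn}
c_n=nd+\sum_{i\neq j}(i\,j)\in KS_n,
\end{equation}
where the sum is over ordered pairs. Multiplication by $c_n$ can be expressed by means of contractions, which lower the number of strings. For permutations this holds exactly, and for general tensors it holds up to the Casimir operator of $\Ga$ (Lemma \ref{lem:strings}). On the other hand, $c_n$ is invertible modulo the dimension relations when $n>0$ (Lemma \ref{lem:positive}). We can therefore divide by $c_n$ and use induction. The statement about generators which comes out of this induction passes to quotients, so the axioms require no separate argument.

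The closest earlier work is that of Dahlqvist \cite{Dahlqvist}, who proved that permutations span the invariant tensors by computing moments of the Brownian motion on the unitary group and letting time tend to infinity. He uses the formula of Lemma \ref{lem:strings}(1), which extends a formula of L\'evy \cite{Levy} and also appears in \cite{Goncharov}. Proposition \ref{prop:span} can be seen as a finite algebraic counterpart of his argument. Using an invertible Casimir operator in place of an integral goes back to Casimir and van der Waerden \cite{CW}; see \cite{DK} for its use in invariant theory. Formal contractions of permutations occur in \cite{DM} and \cite{Procesi2}. The eigenvalues of $c_n$ are classically known from Frobenius' formula in terms of Young diagrams. Our direct estimate for them combines the simplest Garnir relation with an induction like the one in Tur\'an's theorem on cliques. What we believe to be new is that this estimate and the contraction formula suffice for the whole of Theorem \ref{thm:main}, including R2 and R3. No result from these references is used in the proof.

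Section \ref{sec:prelim} fixes notation, Section \ref{sec:cn} proves the two lemmas about $c_n$, and Section \ref{sec:proof} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Antisymmetrizers}
We extend $\sigma\mapsto L_\sigma$ to an algebra homomorphism $L:KS_n\to\End(W^{\ot n})$. For $B\subseteq\{1,\ldots,n\}$ let $S_B$ be the group of permutations of $B$, and put $a_B=\sum_{\sigma\in S_B}(-1)^\sigma\sigma$. Decomposing into cosets gives
\begin{equation}\label{eq:cosets}
a_{B\cup\{i\}}=\Big(1-\sum_{j\in B}(i\,j)\Big)a_B\qquad\text{for } i\notin B.
\end{equation}
Let $J_n\subseteq KS_n$ be the two-sided ideal generated by $a_{\{1,\ldots,d+1\}}$ if $n>d$, and let $J_n=0$ if $n\leq d$. By conjugation and \eqref{eq:cosets}, $J_n$ contains $a_B$ whenever $|B|>d$. We have $J_m\subseteq J_n$ for $m\leq n$. Since $\bigwedge^{d+1}W=0$, we also have $L(J_n)=0$.

\subsection{Strings}\label{subsec:strings}
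Let $\{e_a\}$ be the standard basis of $W$ and let $\{f_a\}$ be the dual basis. For $1\leq i\leq p$ and $1\leq j\leq q$ we have $\Ga$-maps
$$\ev_{ij}:W^{p,q}\to W^{p-1,q-1},\qquad \iota_{ij}:W^{p-1,q-1}\to W^{p,q}.$$
The first contracts the $i$-th output with the $j$-th input. The second inserts $\Id_W=\sum_a e_a\ot f_a$ as a new $i$-th output and a new $j$-th input. The other factors keep their order.

We picture $\sigma\in S_n$ as $n$ strings, joining each input $j$ to the output $\sigma(j)$. Then $L_\sigma$ is the tensor product of one copy of $\Id_W$ for every string. Define linear maps $\iota_{ij}:KS_{n-1}\to KS_n$ and $\ev_{ij}:KS_n\to KS_{n-1}$ as follows, renumbering the endpoints in order in each case.
\begin{itemize}
\item The map $\iota_{ij}$ adds a string from a new input $j$ to a new output $i$.
\item If $\sigma(j)=i$ then $\ev_{ij}$ deletes this string from $\sigma$ and multiplies by $d$. Otherwise it replaces the strings $\sigma^{-1}(i)\mapsto i$ and $j\mapsto\sigma(j)$ by the single string $\sigma^{-1}(i)\mapsto\sigma(j)$.
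\end{itemize}
Since $\Tr(\Id_W)=d$ and $\Id_W\circ\Id_W=\Id_W$, the map $L$ intertwines these operations with the operations on tensors of the same name. Moreover, $\iota_{ij}(z)=\gamma_i z\gamma_j^{-1}$, where $\gamma_i$ is the cycle $(i,i+1,\ldots,n)$. Hence $\iota_{ij}(J_{n-1})\subseteq J_n$.

\subsection{The Casimir operator}
Let $e_{ab}=e_a\ot f_b$ be the matrix units. On a finite dimensional rational representation $M$ of $\Ga$ define
$$E_{ab}\,m=\frac{d}{dt}\Big|_{t=0}(1+te_{ab})\cdot m,\qquad \Omega=\sum_{a,b}E_{ab}E_{ba}.$$
We need only two properties of $\Omega$, both immediate from the definition: it commutes with $\Ga$-maps between representations, and it kills $M^{\Ga}$.

\subsection{Block permutations and polarization}\label{subsec:blocks}
Reordering the factors of a tensor product of linear maps moves its outputs by a permutation $u$ and its inputs by a permutation $v$, and turns the product $X$ into $L_uXL_v^{-1}$. In R0, $u$ and $v$ come from the reordering of $x^{\ot(\bn+\bm)}$ into $x^{\ot\bn}\ot x^{\ot\bm}$ which keeps the copies of each $x_i$ in order. In R1, $\alpha_p(\mu)$ and $\alpha_q(\mu)$ are the permutations of the outputs and of the inputs which come from permuting the copies of each $x_i$ in $x^{\ot\bn}$ by $\mu\in S_{\bn}$. Both $\alpha_p$ and $\alpha_q$ are group homomorphisms.

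For any $\bn\in\N^r$ put $n=\sum_i n_ip_i$ and $n'=\sum_i n_iq_i$, and define
$$\phi_{\bn}:W^{n',n}\to K[U_d],\qquad \phi_{\bn}(T)(x)=\Tr(T\,x^{\ot\bn}).$$
The trace pairing identifies $W^{n',n}$ with $\bigotimes_i\big((W^{p_i,q_i})^*\big)^{\ot n_i}$. Under this identification $\phi_{\bn}$ is the multiplication of linear forms, and $S_{\bn}$ permutes the factors by
$$\mu\cdot T=L_{\alpha_q(\mu)}\,T\,L_{\alpha_p(\mu)}^{-1}.$$
Thus $\phi_{\bn}$ is a $\Ga$-map onto the polynomials of multidegree $\bn$, and $\phi_{\bn}(\mu\cdot T)=\phi_{\bn}(T)$. It is injective on the tensors fixed by $S_{\bn}$, because in characteristic zero a symmetric tensor is determined by its polynomial. When $n=n'$ we have $\phi_{\bn}(L_\sigma)=p(\sigma,\bn)$.

\section{The element $c_n$}\label{sec:cn}

We first show that one can divide by $c_n$.

\begin{lemma}\label{lem:positive}
Let $M$ be a finite dimensional $KS_n$-module with $J_nM=0$. Then every eigenvalue of $c_n$ on $M$ is an integer which is at least $n$.
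\end{lemma}
\begin{proof}
We use induction on $n$, starting from $c_0=0$. Let $n>0$ and let $\la$ be an eigenvalue. Its eigenspace is a submodule, since $c_n$ is central. Choose a non-zero vector $w$ in this eigenspace which is alternating under $S_B$, with $k=|B|\geq1$ as large as possible. After applying a permutation we may assume that $B$ consists of the last $k$ letters. Since $a_Bw=k!\,w\neq0$, we have $k\leq d$.

For $i\notin B$ the vector $a_{B\cup\{i\}}w$ lies in the eigenspace and is alternating in $k+1$ letters, so it is zero. By \eqref{eq:cosets} this means that $\sum_{j\in B}(i\,j)w=w$. Now split the sum in \eqref{eq:cn} according to whether none, both or one of $i,j$ lie in $B$. We get
$$\la w=c_nw=c_{n-k}w+\big(kd-k(k-1)+2(n-k)\big)w.$$
So $w$ is an eigenvector of $c_{n-k}$. As $J_{n-k}M=0$, its eigenvalue is an integer $\geq n-k$ by induction. The number in brackets is an integer, and it is at least $k(d+1-k)\geq k$. Hence $\la$ is an integer $\geq n$.
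\end{proof}

Next we express multiplication by $c_n$ in terms of contractions.

\begin{lemma}\label{lem:strings}
\begin{enumerate}
\item For $T\in W^{p,q}$ we have
$$L_{c_p}T+TL_{c_q}=\Omega T+2\sum_{i=1}^p\sum_{j=1}^q\iota_{ij}\ev_{ij}T.$$
\item For $z\in KS_n$ we have $c_nz=\sum_{i,j=1}^n\iota_{ij}\ev_{ij}z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $W^{\ot n}$ we have $E_{ab}=\sum_i e_{ab}^{(i)}$, where $e_{ab}^{(i)}$ acts on the $i$-th factor. The sum $\sum_{a,b}e_{ab}^{(i)}e_{ba}^{(j)}$ equals $d$ if $i=j$ and $L_{(i\,j)}$ otherwise. So $\sum_{a,b}E_{ab}E_{ba}=L_{c_n}$ on $W^{\ot n}$. On $W^{p,q}$ the operator $E_{ab}$ acts as the commutator $T\mapsto E_{ab}\circ T-T\circ E_{ab}$, and therefore
$$\Omega T=L_{c_p}T+TL_{c_q}-2\sum_{i,j}\sum_{a,b}e_{ab}^{(i)}\,T\,e_{ba}^{(j)}.$$
The inner sum involves only the $i$-th output and the $j$-th input. There it sends $w\ot f$ to $\sum_{a,b}f_b(w)f(e_b)\,e_a\ot f_a=f(w)\Id_W$. Hence it equals $\iota_{ij}\ev_{ij}T$.

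(2) Let $\sigma\in S_n$. If $i=\sigma(j)$ then $\iota_{ij}\ev_{ij}\sigma=d\sigma$. Otherwise $\iota_{ij}\ev_{ij}\sigma$ sends $j$ to $i$ and $\sigma^{-1}(i)$ to $\sigma(j)$, and agrees with $\sigma$ elsewhere, so it equals $(i\;\sigma(j))\,\sigma$. Summing over $i$ and $j$ gives $c_n\sigma$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The generators}
Put $P^{n,n}=L(KS_n)$, and $P^{p,q}=0$ for $p\neq q$. The elements of these spaces are $\Ga$-invariant.

\begin{proposition}\label{prop:span}
For all $p$ and $q$ we have $W^{p,q}=P^{p,q}+\Omega W^{p,q}$.
\end{proposition}
\begin{proof}
We use induction on $p+q$, starting from $W^{0,0}=K=P^{0,0}$. Let $p+q>0$. The operators $S\mapsto L_{c_p}S$ and $S\mapsto SL_{c_q}$ on $W^{p,q}$ commute. By Lemma \ref{lem:positive}, applied to $W^{\ot p}$ and $W^{\ot q}$, their eigenvalues are integers $\geq p$ and $\geq q$ respectively. Their sum is therefore invertible. So by Lemma \ref{lem:strings}(1) every element of $W^{p,q}$ has the form
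$$\Omega S+2\sum_{i,j}\iota_{ij}(\ev_{ij}S),$$
where the sum is empty if $pq=0$. By induction $\ev_{ij}S\in P^{p-1,q-1}+\Omega W^{p-1,q-1}$. Since $\iota_{ij}$ maps $P^{p-1,q-1}$ into $P^{p,q}$ and commutes with $\Omega$, we are done.
\end{proof}

\begin{corollary}\label{cor:generators}
Let $M$ be a representation of $\Ga$ which is the sum of the images of a family of $\Ga$-maps $\psi_s:W^{k_s,l_s}\to M$. Then $M^{\Ga}=\sum_s\psi_s(P^{k_s,l_s})$.
\end{corollary}
\begin{proof}
Every vector lies in the sum of finitely many images, so we may assume that the family is finite. Then $M$ is finite dimensional and rational. Let $N=\sum_s\psi_s(P^{k_s,l_s})\subseteq M^{\Ga}$. By Proposition \ref{prop:span} the operator $\Omega$ is surjective on $M/N$, and hence injective on it. But it kills $M^{\Ga}/N$, so $M^{\Ga}=N$.
\end{proof}

\subsection{The relations between permutations}

\begin{proposition}\label{prop:kernel}
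The kernel of $L:KS_n\to W^{n,n}$ is $J_n$.
\end{proposition}
\begin{proof}
We know that $L(J_n)=0$. For the converse we use induction on $n$, the case $n=0$ being trivial. Let $n>0$ and $L_z=0$. Then $L_{\ev_{ij}z}=\ev_{ij}L_z=0$, so $\ev_{ij}z\in J_{n-1}$ by induction. Lemma \ref{lem:strings}(2) now gives $c_nz\in\sum_{i,j}\iota_{ij}(J_{n-1})\subseteq J_n$. By Lemma \ref{lem:positive} the element $c_n$ acts invertibly on $KS_n/J_n$, so $z\in J_n$.
\end{proof}

\subsection{The algebra of invariants}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:generators} to the maps $\phi_{\bn}$, and then to their compositions with $K[U_d]\to K[Y_d]$. It shows that the basic invariants span both $K[U_d]^{\Ga}$ and $K[Y_d]^{\Ga}$. In particular $K[U_d]^{\Ga}\to K[Y_d]^{\Ga}$ is surjective. Its kernel is $I_{\T,d}^{\Ga}$, which accounts for R3. It remains to show that R0--R2 present $K[U_d]^{\Ga}$.

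These relations do hold. For R0 we have
$$\Tr(L_\sigma x^{\ot\bn})\Tr(L_\tau x^{\ot\bm})=\Tr\big(L_{\sigma\times\tau}(x^{\ot\bn}\ot x^{\ot\bm})\big)=\Tr\big(L_v^{-1}L_{\sigma\times\tau}L_u\,x^{\ot(\bn+\bm)}\big).$$
Relation R1 follows from $\phi_{\bn}(\mu\cdot L_\sigma)=\phi_{\bn}(L_\sigma)$, and R2 follows from $L(J_n)=0$.

Conversely, extend the symbol $p(\sigma,\bn)$ linearly to $p(z,\bn)$ for $z\in KS_n$. By R0 every polynomial relation between basic invariants reduces to a linear one. Separating the multidegrees, it is enough to consider a relation $p(z,\bn)=0$. By R1 we may replace $z$ by its average
$$\bar z=\frac1{|S_{\bn}|}\sum_{\mu\in S_{\bn}}\alpha_q(\mu)\,z\,\alpha_p(\mu)^{-1}.$$
The tensor $L_{\bar z}$ is fixed by $S_{\bn}$ and satisfies $\phi_{\bn}(L_{\bar z})=0$, so $L_{\bar z}=0$. By Proposition \ref{prop:kernel} we get $\bar z\in J_n$. This says exactly that the relation $p(\bar z,\bn)=0$ is a linear combination of relations of type R2.
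\end{proof}

\begin{remark}
The proof used only that $I_{\T,d}$ is a $\Ga$-stable ideal, so the same presentation holds for $(K[U_d]/I)^{\Ga}$ when $I$ is any such ideal, radical or not. It also shows why R2 appears: we have $c_{d+1}a_{\{1,\ldots,d+1\}}=0$, and this is the first place where division by $c_n$ fails in $KS_n$ for $n>0$.
\end{remark}

\end{document}
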